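# DECOMPOSITION TABLES FOR A CHAIN OF RANDOMIZATIONS WITHOUT STRUCTURE BALANCE

Claude

*Autonomous unpublished manuscript*

Brien and Bailey showed that, when both designs in a chain of two randomizations are structure balanced, their efficiency matrices multiply and the data space may be decomposed in either order. We determine what happens for arbitrary designs. The first design needs no condition. Given the second design, the order of decomposition is always immaterial if and only if that design has adjusted orthogonality, and the product formula is always exact if and only if it is structure balanced. No alternative definition of the decomposition is associative for all designs. For composed randomizations, however, the product formula holds on average with no balance hypothesis at all. Moreover, the harmonic-mean efficiency of the composite is at least that given by the product of the harmonic-mean efficiency matrices. We find exactly which power means obey such an inequality, and bound the variance of the composite efficiency factors. The decomposition and product rules extend to longer chains.

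**1. Introduction.** This paper concerns the evaluation of experiments with a chain of randomizations [9] when the component designs are not balanced. In such an experiment, a set $\Gamma$ of treatments is randomized to a set $\Upsilon$ by the *first design*, and $\Upsilon$ is randomized to the set $\Omega$ of observational units by the *second design*. The sets $\Omega,\Upsilon,\Gamma$ carry structures $\mathcal P,\mathcal Q,\mathcal R$, which are orthogonal decompositions of the corresponding vector spaces.

EXAMPLE 1 (Two unbalanced phases). Three treatments are randomized to nine plots in three blocks, whose contents are $aaa$, $bbc$ and $bcc$. The produce of each plot is then analysed three times, in three runs of nine analyses. The first run contains each plot of block 1 three times. The second contains each plot of block 2 twice and each plot of block 3 once, and the third contains the remaining samples. Neither design is structure balanced, and the efficiency factors of the composite depend on the outcome of the first randomization. The example is kept small so that it can be checked by hand.

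Building on Nelder [16] and James and Wilkinson [14], Brien and Bailey [10] defined the refinement $\mathcal P\triangleright\mathcal Q$ and the efficiency matrix $\Lambda_{\mathcal{PQ}}$ of a structure-balanced design. Their main result, Theorem 5.1 of [10], is the following, which we call Theorem BB. If both designs are structure balanced, then:

(a) $\mathcal R$ is structure balanced in relation to $\mathcal P$, and $\Lambda_{\mathcal{PR}}=\Lambda_{\mathcal{PQ}}\Lambda_{\mathcal{QR}}$;

(b) $\mathcal R$ is structure balanced in relation to $\mathcal P\triangleright\mathcal Q$, with efficiency factors $\lambda_{PQ}\lambda_{QR}$;

(c) $\mathcal Q\triangleright\mathcal R$ is structure balanced in relation to $\mathcal P$, with efficiency factors $\lambda_{PQ}$;

(d) $(\mathcal P\triangleright\mathcal Q)\triangleright\mathcal R=\mathcal P\triangleright(\mathcal Q\triangleright\mathcal R)$.

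The sequel [11] treats other patterns of randomization, again for structure-balanced designs. The main development of randomization-based models in [5] makes the same assumption. For unbalanced experiments, Brien [7, 8] computes the decomposition and its canonical efficiency factors numerically from a given layout. We know of no earlier counterpart of Theorem BB for such experiments.

We remove the balance hypotheses where this is possible, and prove that it is impossible elsewhere. Part (d) holds for every $\mathcal R$ precisely when the second design has adjusted orthogonality, and no redefinition of $\triangleright$ makes it hold for all designs. For arbitrary composed randomizations, part (a) becomes

$$\mathsf A_{\mathcal{PQ}}\mathsf A_{\mathcal{QR}}\;\le\;\operatorname{hm}(\mathsf A_{\mathcal{PR}})\;\le\;\mathrm E(\mathsf A_{\mathcal{PR}})\;\le\;\mathrm E(\Lambda_{\mathcal{PR}})\;=\;\Lambda_{\mathcal{PQ}}\Lambda_{\mathcal{QR}}.\tag{1.1}$$

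Here $\Lambda$ and $\mathsf A$ contain arithmetic-mean and harmonic-mean efficiency factors, while $\mathrm E$ and $\operatorname{hm}$ are the entrywise arithmetic and harmonic means over the randomization. Since $\mathsf A=\Lambda$ exactly for structure-balanced designs, (1.1) contains Theorem BB(a).

Averaging over the randomization group is classical [4, 16]. We combine it with the variational description of matrix harmonic means [1, 2] and with the Araki–Lieb–Thirring inequality [3]. Related averages of characteristic polynomials, over certain special groups, occur in the theory of finite free convolution [15], which is not used here.

Section 2 illustrates the issues. Section 3 sets up the decomposition and efficiency factors for one arbitrary design. Section 4 treats a fixed outcome of two randomizations, and so covers both composed and randomized-inclusive randomizations. Section 5 treats the distribution over outcomes, and Section 6 deals with longer chains.

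**2. Evaluating the design for one experiment.** Two things can go wrong without balance: the efficiency factors can vary with the randomization, and the decomposition can depend on the order in which the tiers are combined.

EXAMPLE 1 (Continued). The canonical efficiency factors of Treatments in Blocks are $1$ and $1/9$, as are those of Blocks in Runs. Their arithmetic mean is $5/9$ and their harmonic mean is $1/5$.

In each design, the block contrast with efficiency 1 compares one block with the other two. After randomization, these two contrasts make an angle $\phi$, where $\cos^2\phi=1$ with probability $1/3$ and $\cos^2\phi=1/4$ otherwise. The two canonical efficiency factors of Treatments in Runs have product $1/81$ and sum $(18+64\cos^2\phi)/81$.

Their arithmetic mean is therefore $41/81$ or $17/81$, with expectation $25/81=(5/9)^2$. Their harmonic mean is $1/41$ or $1/17$, whose reciprocal has expectation $25=5^2$. Thus the product rule fails for every outcome but is correct on average. Table 1 shows the decomposition.

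TABLE 1. *Decomposition table for Example 1. Each efficiency is an arithmetic mean, including zeros. Those in the treatments tier are averaged over the randomization.*

| analyses tier | | plots tier | | | treatments tier | | |
|---|---|---|---|---|---|---|---|
| **source** | **d.f.** | **eff.** | **source** | **d.f.** | **eff.** | **source** | **d.f.** |
| Mean | 1 | 1 | Mean | 1 | 1 | Mean | 1 |
| Runs | 2 | 5/9 | Blocks | 2 | 25/81 | Treatments | 2 |
| Analyses[Runs] | 24 | 4/9 | Blocks | 1 | 20/81 | Treatments | 1 |
| | | 1 | Plots[Blocks] | 6 | 4/9 | Treatments | 1 |
| | | | | | | Residual | 5 |
| | | | Residual | 17 | | | |

EXAMPLE 2 (A block split between runs). Two treatments are randomized to the complete blocks $\{1,2\},\{3,4\},\{5,6\}$. Each plot is analysed once, in the runs $\{1,2,3\}$ and $\{4,5,6\}$. If Blocks is fitted first, it uses up the single degree of freedom for Runs. Decomposing from left to right then shows that this line carries $1/9$ of the information on Treatments. Decomposing from right to left shows no Treatments in this line, because Treatments is orthogonal to Blocks.

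**3. Structure for a single randomization without balance.** As in [10], we identify the three vector spaces with subspaces $V_\Gamma\le V_\Upsilon\le V_\Omega$. A *structure* $\mathcal Q=(Q_1,\dots,Q_b)$ is a list of nonzero, symmetric, mutually orthogonal idempotents. Their sum $I_{\mathcal Q}$ is the projector onto the space being decomposed, and $d_Q$ is the rank of $Q$. The Moore–Penrose inverse of $C$ is written $C^+$. Inequalities between matrices acting on these spaces refer to the nonnegative-definite order.

Whenever we refer to permutations of $\Upsilon$ or to particular allocations of treatments, we make the usual assumptions of [5]: the second design is equireplicate, and both $\mathcal P$ and $\mathcal Q$ contain the Mean. The inner product inherited by $V_\Upsilon$ is then a multiple of the standard one. The first design need not be equireplicate.

Without balance, sources have to be adjusted for those that precede them, as in [8].

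DEFINITION 1. Put $U_j=\operatorname{Im}(Q_1+\dots+Q_j)$ and $U_0=\{0\}$. For any matrix $T$, let $T\triangleright Q_j$ be the projector onto $TU_j\cap(TU_{j-1})^\perp$, and let $T\vdash\mathcal Q$ be the projector onto $\operatorname{Im}T\cap(TU_b)^\perp$. The structure $\mathcal P\triangleright\mathcal Q$ lists, for each $P$ in turn, the nonzero terms among $P\triangleright Q_1,\dots,P\triangleright Q_b,P\vdash\mathcal Q$.

DEFINITION 2. The *information matrix* for $\mathcal Q$ in $P$ is $C_P=I_{\mathcal Q}PI_{\mathcal Q}$. The structure $\mathcal Q$ has *adjusted orthogonality* in relation to $\mathcal P$ if $QPQ^*=0$ for all $P$ and all distinct $Q,Q^*$ in $\mathcal Q$. It is *structure balanced* in relation to $\mathcal P$ if $C_PQ$ is a scalar multiple of $Q$ for all $P$ and $Q$.

Adjusted orthogonality, a notion from [13], is condition (4.4) of [10]. It places no restriction on the eigenvalues of $QPQ$ on $\operatorname{Im}Q$, which are the *canonical efficiency factors*. Example 1 has adjusted orthogonality in its second design, whereas Example 2 does not.

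LEMMA 3.1. *The structure $\mathcal Q$ has adjusted orthogonality in relation to $\mathcal P$ if and only if $(P\triangleright Q)Q^*=0$ for all $P$ and all $Q\ne Q^*$. In that case, $P\triangleright Q$ projects onto $\operatorname{Im}PQ$, and $I_{\mathcal Q}(P\triangleright Q)I_{\mathcal Q}=QPQ$.*

PROOF. Put $S_j=P\triangleright Q_j$, so that $S_jP=S_j$. Under adjusted orthogonality, the spaces $\operatorname{Im}PQ_j$ are mutually orthogonal. Hence $S_j$ projects onto $\operatorname{Im}PQ_j$, and $S_jQ_l=S_jPQ_l=\delta_{jl}PQ_j$. The stated properties follow.

Conversely, suppose that $S_jQ_l=0$ for $j\neq l$. Since $PQ_l=\sum_jS_jQ_l=S_lQ_l$, we have $Q_iPQ_l=Q_iS_lQ_l=0$ for $i\ne l$. □

In particular, Definition 1 agrees with [10] for structure-balanced designs.

DEFINITION 3. For a nonnegative-definite matrix $C$ on $V_\Upsilon$, put
$$\lambda_Q(C)=\frac{\operatorname{tr}(QC)}{d_Q},\qquad \alpha_Q(C)=\begin{cases}d_Q/\operatorname{tr}(QC^+),&\text{if }\operatorname{Im}Q\le\operatorname{Im}C,\\0,&\text{otherwise.}\end{cases}$$
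The $\mathcal P\times\mathcal Q$ matrices $\Lambda_{\mathcal{PQ}}$ and $\mathsf A_{\mathcal{PQ}}$ have entries $\lambda_{PQ}=\lambda_Q(C_P)$ and $\alpha_{PQ}=\alpha_Q(C_P)$.

Thus $\lambda_{PQ}$ is the arithmetic mean of the canonical efficiency factors. The number $\alpha_{PQ}$ is the usual A-efficiency factor for $Q$ in $P$, after adjustment for all the other sources in $\mathcal Q$.

LEMMA 3.2. *We have*
$$d_Q\,\alpha_Q(C)=\min\{\operatorname{tr}(Z'CZ):Z=I_{\mathcal Q}ZQ,\ \operatorname{tr}Z=d_Q\}.\tag{3.1}$$
*Consequently $\alpha_{PQ}\le\lambda_{PQ}\le 1$, and $\mathsf A_{\mathcal{PQ}}=\Lambda_{\mathcal{PQ}}$ if and only if $\mathcal Q$ is structure balanced in relation to $\mathcal P$.*

PROOF. If $\operatorname{Im}Q\le\operatorname{Im}C$, the Cauchy–Schwarz inequality gives
$$d_Q^2=\{\operatorname{tr}(QZ)\}^2\le\operatorname{tr}(QC^+)\operatorname{tr}(Z'CZ),$$
with equality when $Z$ is a multiple of $C^+Q$. Otherwise, there is a vector $z$ in $V_\Upsilon$ with $Cz=0$ and $Qz\ne0$, and a multiple of $zz'Q$ gives the minimum value 0.

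The choice $Z=Q$ gives the value $d_Q\lambda_Q(C)$. As the objective is convex, this choice is optimal exactly when the gradient $2CQ$ is a multiple of $Q$. □

**4. Structure for a pair of randomizations.** We say that the two decomposition tables *agree* if
$$(P\triangleright Q)\triangleright R=P\triangleright(Q\triangleright R)\quad\text{and}\quad (P\triangleright Q)\vdash\mathcal R=P\triangleright(Q\vdash\mathcal R)$$
for all $P,Q,R$. Thus they must have the same idempotents with the same labels. The remaining lines of both tables are always the $P\vdash\mathcal Q$.

THEOREM 4.1. *Let $\mathcal P,\mathcal Q,\mathcal R$ be arbitrary structures on $V_\Omega\ge V_\Upsilon\ge V_\Gamma$.*

(a) *If $S=P\triangleright Q$, then*
$$P\triangleright(Q\triangleright R)=(SQ)\triangleright R,\qquad P\triangleright(Q\vdash\mathcal R)=(SQ)\vdash\mathcal R.$$

(b) *For given $\mathcal P$ and $\mathcal Q$, the tables agree for every $\mathcal R$ if and only if $\mathcal Q$ has adjusted orthogonality in relation to $\mathcal P$.*

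(c) *If $\mathcal Q$ is a poset structure, then agreement for every first design with two treatments already implies adjusted orthogonality.*

PROOF. (a) Let $Q=Q_j$, and put $Y_k=\operatorname{Im}(R_1+\dots+R_k)$. The sources of $\mathcal Q\triangleright\mathcal R$ up to and including $Q\triangleright R_k$ span $U_{j-1}+QY_k$. Since $PU_j$ is the orthogonal sum of $PU_{j-1}$ and $\operatorname{Im}S$, we have the orthogonal sums
$$P(U_{j-1}+QY_k)=PU_{j-1}\oplus SQY_k,\qquad PU_j=PU_{j-1}\oplus\operatorname{Im}SQ.$$
Taking successive orthogonal differences proves (a).

(b) The second of these equations shows that $\operatorname{Im}SQ=\operatorname{Im}S$. By (a), the tables therefore agree exactly when
$$SY_k=SQY_k\quad\text{for all }k\text{ and all }S=P\triangleright Q.\tag{4.1}$$
Under adjusted orthogonality, $SI_{\mathcal Q}=SQ$ by Lemma 3.1, so (4.1) holds. Conversely, let $V_\Gamma$ be any line in $\operatorname{Im}Q^*$, where $Q^*\neq Q$. Then (4.1) gives $SV_\Gamma=\{0\}$. Hence $SQ^*=0$, and Lemma 3.1 applies.

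(c) If $Q$ is the Mean, then $S$ is the Mean or zero, so $SQ^*=0$. Suppose that $Q$ is not the Mean. Then $S$ annihilates the constant vectors. Any nonconstant 0–1 vector $v$ in $V_\Upsilon$ defines a design with two treatments. If $Qv=0$, then $QV_\Gamma=\{0\}$, so (4.1) gives $Sv=0$. It therefore suffices to show that the kernel of $Q$ in $V_\Upsilon$ is spanned by 0–1 vectors.

Write $\Upsilon$ as the product of the sets of levels of its factors, with $n_i$ levels in coordinate $i$. Then $Q=\bigotimes_iB_i$, where each $B_i$ is $I$, $J/n_i$ or $I-J/n_i$, and $J$ is the all-ones matrix [6]. The last possibility occurs for some coordinate, say $m$. The kernel of $Q$ is spanned by vectors of two kinds:

- 0–1 vectors that do not depend on coordinate $i$, where $B_i=I-J/n_i$;
- differences $\delta_x-\delta_y$ of unit vectors, where $x$ and $y$ differ only in a coordinate $i$ with $B_i=J/n_i$.

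For the second kind, let $v$ be the indicator vector of $\{z:z_i=y_i\}$. This does not depend on coordinate $m$, so $Qv=0$. Thus $v$ and $v+\delta_x-\delta_y$ are 0–1 vectors in the kernel whose difference is $\delta_x-\delta_y$. □

Part (a) is an unconditional form of Theorem BB(d). The right-to-left table can always be computed from left to right, provided that the matrix $SQ$ is carried along in place of $S$. One might hope that a better definition of $\triangleright$ would make this extra information unnecessary. The next result rules that out.

THEOREM 4.2. *There is no operation $*$, defined whenever $\mathcal Q$ decomposes a subspace of the space decomposed by $\mathcal P$, such that:*

(i) *$\mathcal P*\mathcal Q$ is a structure that refines $\mathcal P$;*

(ii) *$\mathcal P*\mathcal Q=\mathcal P\triangleright\mathcal Q$ whenever $\mathcal Q$ is structure balanced in relation to $\mathcal P$;*

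(iii) *$*$ is associative.*

*This is true whether structures are ordered or unordered. The obstruction arises from equireplicate designs on six units.*

PROOF. On the units $1,\dots,6$, let $\mathcal P=(\text{Mean},\text{Blocks},\text{Units[Blocks]})$ for the blocks $\{1,2\},\{3,4\},\{5,6\}$. Let $\mathcal T=(\text{Mean},\text{Units})$. Every structure containing the Mean is structure balanced in relation to $\mathcal T$, so
$$(\mathcal P*\mathcal T)*\mathcal P=\mathcal P*(\mathcal T*\mathcal P)=\mathcal P*\mathcal P=\mathcal P.$$
By (i), $\mathcal P*\mathcal T$ and $\mathcal P$ refine each other, so they have the same members. By (ii), the left-hand side is then $\mathcal P*\mathcal T$. Hence $\mathcal P*\mathcal T=\mathcal P$.

Let $F$ be the factor with classes $\{2,3\},\{4,5\},\{6,1\}$. Put $\mathcal F=(\text{Mean},F)$ and $\mathcal Q=\mathcal T\triangleright\mathcal F$. The factor $F$ forms a balanced incomplete-block design in the given blocks, so
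$$\mathcal P*\mathcal Q=(\mathcal P*\mathcal T)*\mathcal F=\mathcal P\triangleright\mathcal F.$$
The efficiency factor of $F$ in Blocks is $1/4$, so the whole two-dimensional Blocks space is a source in $\mathcal P\triangleright\mathcal F$.

Let $\mathcal R_1$ and $\mathcal R_2$ be the structures for two treatments in which one treatment occupies $\{2,4,5\}$ and $\{3,4,5\}$, respectively. Each is structure balanced in relation to any structure containing the Mean. Their contrasts have equal projections onto $F$ and opposite projections onto Units[$F$], so $\mathcal Q\triangleright\mathcal R_1=\mathcal Q\triangleright\mathcal R_2$. Therefore
$$(\mathcal P\triangleright\mathcal F)\triangleright\mathcal R_i=(\mathcal P*\mathcal Q)*\mathcal R_i=\mathcal P*(\mathcal Q\triangleright\mathcal R_i)$$
does not depend on $i$. However, the first contrast is orthogonal to Blocks and the second is not. Thus Blocks is left whole for $i=1$ and is split for $i=2$, a contradiction. □

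We now turn to the efficiency factors.

THEOREM 4.3. *For given $\mathcal P$ and $\mathcal Q$, the following are equivalent:*

(i) *$\mathcal Q$ is structure balanced in relation to $\mathcal P$;*

(ii) *$I_{\mathcal R}PI_{\mathcal R}=\sum_Q\lambda_{PQ}\,I_{\mathcal R}QI_{\mathcal R}$ for every $P$ and every $\mathcal R$;*

(iii) *$\Lambda_{\mathcal{PR}}=\Lambda_{\mathcal{PQ}}\Lambda_{\mathcal{QR}}$ for every first design with two treatments.*

*If they hold and $\mathcal R$ is arbitrary, then the information matrix for $\mathcal R$ in $P\triangleright Q$ is $\lambda_{PQ}I_{\mathcal R}QI_{\mathcal R}$. Moreover, $\mathcal Q\triangleright\mathcal R$ is structure balanced in relation to $\mathcal P$, with efficiency factors $\lambda_{PQ}$.*

PROOF. Put $D=C_P-\sum_Q\lambda_{PQ}Q$. Condition (i) says that $D=0$ for every $P$. This gives (ii), and taking traces against $R$ gives (iii).

Since both structures contain the Mean, $D$ annihilates the constant vectors. Hence (iii) says that $v'Dv=0$ for every 0–1 vector $v$ in $V_\Upsilon$. Taking $v=\delta_x$ and $v=\delta_x+\delta_y$ shows that $D=0$.

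The formula for the information matrix follows from Lemma 3.1. Finally, any source $M$ of $\mathcal Q\triangleright\mathcal R$ inside $Q$ satisfies $C_PM=C_PQM=\lambda_{PQ}M$. □

When $\mathcal R$ is also structure balanced in relation to $\mathcal Q$, Theorems 4.1 and 4.3 reduce to Theorem BB.

**5. Efficiency factors for composed randomizations.** Theorem 4.3 shows that an unbalanced second design cannot obey the product formula for all first designs. We therefore consider the distribution of the efficiency factors under the randomization.

The first design is randomized by a uniformly distributed element $g$ of a permutation group $G$ on $\Upsilon$, which replaces each $R$ by $gRg'$. As in [5], $\mathcal Q$ consists of the strata of $G$. This means that the symmetric matrices commuting with $G$ are exactly the linear combinations of the members of $\mathcal Q$. Every poset block structure has this property, with $G$ the generalized wreath product of symmetric groups [6]. Randomizing the second design preserves each $P$ and changes no efficiency factor.

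In this section, all matrices act on $V_\Upsilon$. For nonnegative-definite $C$, write $C_g=g'Cg$. Then
$$\mathrm E(C_g)=\sum_Q\lambda_Q(C)\,Q,\tag{5.1}$$
because the left-hand side commutes with $G$ and has the same trace as $C$ against each $Q$.

The matrices $\Lambda_{\mathcal{QR}}$ and $\mathsf A_{\mathcal{QR}}$ do not depend on $g$. With $C=C_P$, the efficiency factors of the composite are the random variables
$$\lambda_{PR}=\lambda_R(I_{\mathcal R}C_gI_{\mathcal R}),\qquad\alpha_{PR}=\alpha_R(I_{\mathcal R}C_gI_{\mathcal R}).$$
For a nonnegative random variable $Y$ on $G$, put $\operatorname{hm}(Y)=1/\mathrm E(1/Y)$, interpreted as zero if $Y$ ever vanishes. The Cauchy–Schwarz inequality gives
$$\operatorname{hm}(Y)=\min\{\mathrm E(w^2Y):\mathrm E(w)=1\},\tag{5.2}$$
where $w$ ranges over real functions on $G$.

THEOREM 5.1. *Let the two designs be arbitrary. For $P$ in $\mathcal P$ and $R$ in $\mathcal R$, put*
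$$a=\sum_Q\alpha_{PQ}\alpha_{QR},\qquad m=\sum_Q\lambda_{PQ}\lambda_{QR}.$$

(a) *We have $a\le\operatorname{hm}(\alpha_{PR})\le\mathrm E(\alpha_{PR})\le\mathrm E(\lambda_{PR})=m$; that is, (1.1) holds.*

(b) *If $\mathcal Q$ has adjusted orthogonality in relation to $\mathcal P$, then $\mathrm E(\lambda_{P\triangleright Q,R})=\lambda_{PQ}\lambda_{QR}$ and $\operatorname{hm}(\alpha_{P\triangleright Q,R})\ge\alpha_{PQ}\alpha_{QR}$.*

(c) *Each source $M$ of $\mathcal Q\triangleright\mathcal R$ inside $Q$ has $\mathrm E(\lambda_{PM})=\lambda_{PQ}$.*

(d) *If $Y$ is either $\alpha_{PR}$ or $\lambda_{PR}$, then $\mathrm E\{(Y-a)^2\}\le m-a$.*

(e) *For every second design, there is a first design with $\operatorname{hm}(\alpha_{PR})=a$, and one with $\mathrm E(\alpha_{PR})=m$.*

PROOF. (a) Put $C=C_P$. By (5.1),
$$\mathrm E(\lambda_{PR})=\sum_Q\lambda_{PQ}\operatorname{tr}(QR)/d_R=m.$$
The two middle inequalities follow from the inequality of the means and Lemma 3.2. It remains to prove the first.

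Put $W=\sum_Q\alpha_{PQ}Q$. We claim that any vectors $x_g$ in $V_\Upsilon$, with mean $\bar x$ over $G$, satisfy
$$\mathrm E(x_g'C_gx_g)\ge\bar x'W\bar x.\tag{5.3}$$
The space $\operatorname{Im}W$ is invariant under $G$ and is contained in $\operatorname{Im}C$. Hence $y=W\bar x$ lies in $\operatorname{Im}C_g$ for every $g$. Expanding $(x_g-C_g^+y)'C_g(x_g-C_g^+y)\ge0$ gives
$$x_g'C_gx_g\ge2x_g'y-y'C_g^+y.$$
Now $\lambda_Q(C^+)=1/\alpha_{PQ}$ whenever $\alpha_{PQ}>0$. Applying (5.1) to $C^+$ therefore gives $\mathrm E(y'C_g^+y)=\bar x'W\bar x$, and (5.3) follows.

By Lemma 3.2, for each $g$ there is a matrix $Z_g=I_{\mathcal R}Z_gR$ with trace $d_R$ such that $\operatorname{tr}(Z_g'C_gZ_g)=d_R\alpha_{PR}$. Given $w$ with $\mathrm E(w)=1$, put $\bar Z=\mathrm E(w_gZ_g)$. Then $\bar Z=I_{\mathcal R}\bar ZR$ and $\operatorname{tr}\bar Z=d_R$. Apply (5.3) to the columns of $w_gZ_g$, and then apply (3.1) to the first design:
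$$d_R\,\mathrm E(w^2\alpha_{PR})\ge\operatorname{tr}(\bar Z'W\bar Z)=\sum_Q\alpha_{PQ}\operatorname{tr}(\bar Z'Q\bar Z)\ge d_R\sum_Q\alpha_{PQ}\alpha_{QR}.$$
Minimizing over $w$ and using (5.2) completes the proof of (a).

(b) Apply (a) with $\mathcal P\triangleright\mathcal Q$ in place of $\mathcal P$. By Lemma 3.1, the information matrix for $\mathcal Q$ in $P\triangleright Q$ is $QPQ$, which is a block of the block-diagonal matrix $C_P$. Its efficiency factors are therefore $\lambda_{PQ}$ and $\alpha_{PQ}$ for $Q$, and zero for every other source.

(c) Since $g$ commutes with $Q$, the randomization replaces $M$ by $gMg'$. The result follows from (5.1).

(d) By (a), $\mathrm E(Y)\le m$ and $\operatorname{hm}(Y)\ge a$. Also $0\le Y\le1$. If $a>0$, then
$$\mathrm E\{(Y-a)^2\}\le\mathrm E\{(Y-a)^2/Y\}\le m-2a+a.$$
If $a=0$, use $Y^2\le Y$.

(e) If $\Gamma=\Upsilon$ and $\mathcal R=\mathcal Q$, then $\alpha_{PR}=a$ for every outcome. If there are two treatments, then $\alpha_{PR}=\lambda_{PR}$ for every outcome. □

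In particular, $a>0$ guarantees that $R$ is estimable in $P$ for every outcome. The average variance of its contrasts, averaged also over the randomization, is then no greater than that for efficiency factor $a$. Part (d) shows that nearly balanced designs nearly obey Theorem BB(a). In Example 1, the lower bound $a=1/25$ for Treatments in Runs is attained. Individual outcomes can fall below it, as the value $1/41$ shows.

It is natural to ask whether other efficiency criteria obey a product inequality. Let $M_q$ denote the power mean of order $q$, for $-\infty\le q<\infty$. For $q\le0$, it is zero if any of its arguments is zero. The orders $0$, $-1$ and $-\infty$ give the D-, A- and E-criteria.

Let $C_{P|Q}$ be the information matrix for $Q$ adjusted for the other sources in $\mathcal Q$. This is the largest nonnegative-definite matrix below $C_P$ whose image lies in $\operatorname{Im}Q$ [1]. It equals $(QC_P^{-1}Q)^+$ if $C_P$ is invertible, and $QPQ$ under adjusted orthogonality. Define three lists:

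- $\mu_{PQ}$ consists of the eigenvalues of $C_{P|Q}$ on $\operatorname{Im}Q$;
- $\nu_{QR}$ consists of the eigenvalues of $RQR$ on $\operatorname{Im}R$;
- $\theta_{PR}$ consists of the eigenvalues of $Rg'C_PgR$ on $\operatorname{Im}R$, pooled over all $g$ in $G$.

THEOREM 5.2. *Consider the inequality*
$$M_q(\theta_{PR})\ge\sum_QM_q(\mu_{PQ})\,M_q(\nu_{QR}).\tag{5.4}$$

(a) *It holds for all pairs of designs if and only if $q=-1$ or $0\le q\le1$.*

(b) *It holds for all pairs whose second design has adjusted orthogonality if and only if $q\le-1$ or $0\le q\le1$.*

PROOF. We use the Araki–Lieb–Thirring inequality [3]. For nonnegative-definite $B$ and $K$, it states that
$$\operatorname{tr}\{(B^{1/2}KB^{1/2})^s\}\le\operatorname{tr}(B^sK^s)\qquad\text{if }s\ge1,$$
and that the reverse inequality holds if $0<s\le1$.

We first prove sufficiency. Replacing $C=C_P$ by $C+\varepsilon I_{\mathcal Q}$ preserves block-diagonality and cannot decrease $\mu_{PQ}$. By letting $\varepsilon\downarrow0$, we may therefore assume that $C$ is invertible. The cases $q=0$ and $q=-\infty$ follow from the others by taking limits. Put
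$$h_Q=M_q(\mu_{PQ}),\quad W=\sum_Qh_QQ,\quad K=W^{-1/2}CW^{-1/2},\quad X=W^{1/2}R,\quad B=XX'.$$
Since $W$ commutes with $G$, we have $RC_gR=X'K_gX$.

Suppose that $0<q\le1$. Then $K\ge C_{P|Q}/h_Q$, and $t\mapsto t^q$ is operator monotone, so $\operatorname{tr}(QK^q)\ge d_Q$. By (5.1), $\mathrm E(K_g^q)\ge I_{\mathcal Q}$. Hence
$$\mathrm E\operatorname{tr}\{(X'K_gX)^q\}\ge\mathrm E\operatorname{tr}(B^qK_g^q)\ge\operatorname{tr}(B^q)=\operatorname{tr}\{(RWR)^q\}.$$

Now suppose that $q=-s\le-1$. If $s=1$, or if $C$ is block diagonal, then $\operatorname{tr}(QK^{-s})=d_Q$ for every $Q$, so $\mathrm E(K_g^{-s})=I_{\mathcal Q}$. The Gauss–Markov inequality gives $(X'K_gX)^{-1}\le X^+K_g^{-1}(X^+)'$ on $\operatorname{Im}R$. Taking negative powers on $\operatorname{Im}R$, we obtain
$$\mathrm E\operatorname{tr}\{(X'K_gX)^{-s}\}\le\mathrm E\operatorname{tr}\{(B^+)^sK_g^{-s}\}=\operatorname{tr}\{(RWR)^{-s}\}.$$

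In both cases, $M_q(\theta_{PR})$ is at least the power mean of order $q$ of the eigenvalues of $RWR=\sum_Qh_QRQR$ on $\operatorname{Im}R$. For $q\le1$, this mean is a concave, positively homogeneous function of the matrix ([17], Chapter 6). This proves (5.4).

For necessity, first take Treatments in Runs in Example 1, whose second design has adjusted orthogonality. Put $\psi(y)=\cosh(q\operatorname{arccosh}y)$. The canonical efficiency factors are $e^{\pm x}/9$, where $\cosh x$ is $41/9$ with probability $1/3$ and $17/9$ otherwise. Only Blocks contributes to the right-hand side of (5.4), and
$$9^q\left[M_q(\theta_{PR})^q-M_q(1,\tfrac19)^{2q}\right]=\tfrac23\left[\psi(\tfrac{17}9)-\tfrac14\psi(\tfrac{41}9)-\tfrac34\psi(1)\right].$$
Here $\frac{17}9=\frac14\cdot\frac{41}9+\frac34$. Since $\psi'(\cosh x)=q\sinh(qx)/\sinh x$, the function $\psi$ is strictly concave for $0<|q|<1$ and strictly convex for $|q|>1$. Hence (5.4) fails for $-1<q<0$ and for $q>1$.

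Finally, take four plots in a $2\times2$ row–column structure, with rows $(1,2)$ and $(3,4)$. Analyse them in the eight runs $14,14,14,14,23,23,22,33$, and let $P$ be the within-runs source. Then $C_P$ has eigenvalue 1 on $\delta_1-\delta_4$, eigenvalue $1/2$ on $\delta_2-\delta_3$, and eigenvalue 0 on the orthogonal complement of these vectors. The adjusted efficiency factors for Rows and Columns are both $2/3$.

Let $R$ project onto $\delta_1-\delta_4$. The right-hand side of (5.4) is then $2/3$, while $\theta_{PR}$ contains 1 and $1/2$ equally often. Thus $M_q(\theta_{PR})<M_{-1}(\theta_{PR})=2/3$ for every $q<-1$. □

The next result shows that the product formula can be accurate for most individual outcomes, however unbalanced the designs are.

THEOREM 5.3. *Let $\mathcal Q$ be a poset structure with factors $F_1,\dots,F_s$, and let $G$ be its generalized wreath product. Let $N_i$ be the number of levels of the generalized factor formed from $F_i$ and all factors that nest it. Regarding $R$ as an $\Upsilon\times\Upsilon$ matrix, put $\rho=|\Upsilon|\max_xR_{xx}/d_R$. Then, for arbitrary designs,*
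$$\mathrm E\Big\{\Big(\lambda_{PR}-\sum_Q\lambda_{PQ}\lambda_{QR}\Big)^2\Big\}\le8\rho\sum_{i=1}^s\frac1{N_i}.$$

Note that $\rho=1$ when the treatments are equally replicated and have a poset structure.

PROOF. By Theorem 5.1(a), the left-hand side is $\operatorname{Var}(\lambda_{PR})$. Let $F_i$ have $n_i$ levels within each combination of the factors that nest it. A uniform element $g$ of $G$ is specified by independent uniform permutations of these $n_i$ levels, one for each $i$ and each such combination [6].

Composing one of these permutations with a transposition replaces $g$ by $\sigma g$. Here $\sigma$ exchanges two levels of $F_i$ within one combination of its nesting factors, and leaves all other coordinates unchanged. Let $\Sigma_i$ be the set of these exchanges. For fixed $g$ and $i$, each member of $\Sigma_i$ arises exactly once in this way. Write $\Delta_\sigma$ for the resulting change in $\lambda_{PR}$.

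We use two standard facts. The variance of a function of independent variables is at most the sum of its expected conditional variances in the separate variables [18]. Also, the spectral gap for random transpositions [12] gives
$$\operatorname{Var}f(\pi)\le\frac1{2n}\sum_\tau\mathrm E\{[f(\tau\pi)-f(\pi)]^2\}$$
for a uniform permutation $\pi$ of $n$ objects, the sum being over all transpositions $\tau$. Together, these give
$$\operatorname{Var}(\lambda_{PR})\le\sum_i\frac1{2n_i}\sum_{\sigma\in\Sigma_i}\mathrm E(\Delta_\sigma^2).\tag{5.5}$$

Write $gRg'=ZZ'$, where $Z$ has $d_R$ orthonormal columns. Write $\sigma=I-2\Pi_\sigma$, where $\Pi_\sigma$ is a projector. The matrix $B=C_P-\frac12I$ has operator norm at most $1/2$, and
$$d_R\Delta_\sigma=-4\operatorname{tr}(Z'\Pi_\sigma BZ)+4\operatorname{tr}(Z'\Pi_\sigma B\Pi_\sigma Z).$$
In the Frobenius norm, it follows that
$$d_R^2\Delta_\sigma^2\le16\|\Pi_\sigma Z\|^2\left(2\|\Pi_\sigma BZ\|^2+\tfrac12\|\Pi_\sigma Z\|^2\right).$$
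An exchange in $\Sigma_i$ moves $2|\Upsilon|/N_i$ objects, so $\|\Pi_\sigma Z\|^2\le2\rho d_R/N_i$. Moreover, $\sum_{\sigma\in\Sigma_i}\Pi_\sigma$ is $n_i/2$ times the projector $I-J/n_i$ acting on coordinate $i$. Since $\|Z\|^2=d_R$ and $\|BZ\|^2\le d_R/4$, we obtain
$$\sum_{\sigma\in\Sigma_i}\Delta_\sigma^2\le16\rho n_i/N_i.$$
Substitution in (5.5) completes the proof. □

The bound is useful only when the $N_i$ are large. For a complete-block first design, however, permuting the blocks does not change the distribution of the layout. The same proof then gives the bound $8\rho/|\Upsilon|$ for any number of blocks.

We do not claim that the constant 8 is best possible, but the order of the bound cannot be improved in general.

EXAMPLE 3 (Runs of size two). Two equally replicated treatments are completely randomized to $n\ge4$ plots, which are analysed once each in $n/2$ runs of size two. Let $u_r$ be $1$ if the treatments in run $r$ are the same, and $-1$ otherwise. The efficiency factor for Treatments in Runs is $\frac12+n^{-1}\sum_ru_r$. Now $\mathrm E(u_r)=-1/(n-1)$, and $\mathrm E(u_ru_t)=3/\{(n-1)(n-3)\}$ for $r\ne t$. The variance is therefore
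$$\frac{(n-2)^2}{2(n-1)^2(n-3)}\sim\frac1{2n},$$
compared with the bound $8/n$.

**6. Experiments with a longer chain of randomizations.** Let $\mathcal P_1,\dots,\mathcal P_p$ be structures on spaces $V_1\ge\dots\ge V_p$. Put $\mathcal L_1=\mathcal P_1$ and $\mathcal L_k=\mathcal L_{k-1}\triangleright\mathcal P_k$, so that $\mathcal L_p$ is the left-to-right decomposition. Write $\Lambda_{ij}$ and $\mathsf A_{ij}$ for the efficiency matrices of $\mathcal P_j$ in relation to $\mathcal P_i$.

THEOREM 6.1. (a) *If $\mathcal P_k$ has adjusted orthogonality in relation to $\mathcal L_{k-1}$ for $2\le k\le p-1$, then*
$$\mathcal L_p=\mathcal P_1\triangleright(\mathcal P_2\triangleright(\cdots\triangleright\mathcal P_p)\cdots).$$

(b) *Suppose that the randomizations are independent, and that each intermediate tier is equally replicated and is randomized by a group whose strata form its structure. Then, for arbitrary designs, we have entrywise*
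$$\mathsf A_{12}\mathsf A_{23}\cdots\mathsf A_{p-1,p}\le\operatorname{hm}(\mathsf A_{1p})\le\mathrm E(\Lambda_{1p})=\Lambda_{12}\Lambda_{23}\cdots\Lambda_{p-1,p}.$$

PROOF. (a) Put $\mathcal W_p=\mathcal P_p$ and $\mathcal W_k=\mathcal P_k\triangleright\mathcal W_{k+1}$. Theorem 4.1(b) imposes no condition on the third structure. Hence $\mathcal L_{k-1}\triangleright\mathcal W_k=\mathcal L_k\triangleright\mathcal W_{k+1}$ for $2\le k\le p-1$, which gives the result.

(b) Condition on all the permutations except that of tier $p-1$, and apply Theorem 5.1(a) to $\mathcal P_1$, $\mathcal P_{p-1}$ and $\mathcal P_p$. The conditional expectation of $\Lambda_{1p}$ is $\Lambda_{1,p-1}\Lambda_{p-1,p}$, and the conditional harmonic mean of $\mathsf A_{1p}$ is at least $\mathsf A_{1,p-1}\mathsf A_{p-1,p}$.

Harmonic means may be computed in stages. By (5.2), they are monotone, positively homogeneous and superadditive. The outer relations therefore follow by induction on $p$, and the middle one follows from Lemma 3.2. □

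**7. Summary.** The hypotheses of Theorem BB play different roles. Balance of the first design is needed neither for the order of decomposition nor for the product formula. Adjusted orthogonality of the second design is exactly what makes the order immaterial for every first design. Its structure balance is exactly what makes the product formula hold for every first design and every outcome. An associative refinement for all designs does not exist.

For composed randomizations, no balance is needed to assess the composite from its components. The arithmetic-mean efficiency matrices multiply on average, and the harmonic-mean efficiency matrices give a sharp lower bound. Both statements hold for chains of any length.
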